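\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\title[skeletons of hypertoric varieties]{skeletons of hypertoric varieties and a criterion for faithful tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Nbar}{\overline{N}_{\RR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\an}{\operatorname{an}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Sk}{\operatorname{Sk}}
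\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\pr}{\operatorname{pr}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{introhtv}{Theorem \ref{thm:htv}}
\newtheorem*{introcriterion}{Theorem \ref{thm:criterion}}
\newtheorem*{introretract}{Theorem \ref{thm:retract}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{abstract}
Kutler proved that the Lawrence embedding of a hypertoric variety gives a faithful tropicalization. We show that the Berkovich space has a canonical strong deformation retraction onto this tropicalization, which preserves the tropicalization map. We also prove that the polyhedral condition of Gubler, Rabinoff, and Werner is necessary for faithfulness, for every closed subscheme of a toric variety. When all initial degenerations are smooth and connected, the same condition decides whether the tropicalization is a strong deformation retract of the Berkovich space.
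\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compare the topology of a hypertoric variety over a non-Archimedean field with that of its tropicalization. An arrangement $\cA$ of affine hyperplanes, indexed by a set $E$, determines a Lawrence toric variety $\fB_{\cA}$ and a toric morphism $\Phi \colon \fB_{\cA} \to \AA^E$. The hypertoric variety $\fM_{\cA}$ is the preimage under $\Phi$ of a linear subspace \cite{BD00, HS02}.

For a closed subscheme $X$ of a toric variety, the tropicalization is called \textbf{faithful} if the map $\trop \colon X^{\an} \to \Trop(X)$ has a continuous section. Faithfulness is known for Grassmannians of planes \cite{CHW14}, for linear spaces \cite{DP16}, and for subvarieties of a torus with all tropical multiplicities equal to one \cite{GRW16}. When $X$ meets several orbits, the sections over the strata need not fit together. Gubler, Rabinoff, and Werner found a polyhedral condition which is sufficient for them to do so \cite[Theorem 8.14]{GRW17}. Kutler verified this condition for $\fM_{\cA}$, and concluded that there is a unique continuous section $\Trop(\fM_{\cA}) \to \fM_{\cA}^{\an}$ \cite[Theorem 6.3]{K16}. Over $\CC$, Cummings and Manon later gave another route to faithfulness, through well-poised embeddings \cite[Corollary 5.14 and Remark 5.15]{CM20}.

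A faithful tropicalization can still have the wrong homotopy type (Example \ref{ex:two}), so one wants to know whether the image of the section is a deformation retract. Such retractions are usually obtained from a semistable or toroidal structure \cite{B99, T07}. This is how sch\"on subvarieties of a torus, defined over a discretely valued field, are treated in \cite[Section 9]{GRW17}. Hypertoric varieties, however, may be singular, and they almost never meet all orbits properly \cite[Corollary 5.3]{K16}. Our first main result provides a retraction nonetheless, over any complete non-Archimedean field $K$.

\begin{introhtv}
Let $X = \fM_{\cA}$, or more generally let $X = \Phi^{-1}(L)$ for any affine-linear subspace $L \subseteq \AA^E$ over $K$. The tropicalization map has a unique continuous section $s$, and there is a strong deformation retraction $H \colon X^{\an} \times [0,1] \to X^{\an}$ onto $s(\Trop(X))$ such that
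\[ \trop(H(x,t)) = \trop(x) \quad \text{for all $x$ and $t$.} \]
It commutes with extension of $K$ and with the torus translations that preserve $X$.
\end{introhtv}

We then ask exactly which subschemes of toric varieties have a section or a retraction. By a \textbf{facet} of $\Trop(X)$ we mean a maximal polyhedron of one of the strata $\Trop(X) \cap N_{\RR}(\sigma)$, and we write $d(\omega)$ for the local dimension at $\omega$ of the stratum containing $\omega$. Consider the following form of the condition of \cite{GRW17}.
\begin{itemize}
\item[(P)] For every facet $P$, every cone $\sigma$, and every $\omega \in \overline{P} \cap N_{\RR}(\sigma)$, the polyhedron $\overline{P} \cap N_{\RR}(\sigma)$ has dimension $d(\omega)$.
\end{itemize}

\begin{introcriterion}
Let $X$ be any closed subscheme of a toric variety. If the tropicalization is faithful, then \textup{(P)} holds. Conversely, if \textup{(P)} holds and $X$ has multiplicity one, then there is a unique continuous section.
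\end{introcriterion}

The second assertion is essentially due to Gubler, Rabinoff, and Werner. The new part is the first, which has no hypothesis on $X$. Under a smoothness assumption on the individual strata, (P) also governs retractions.

\begin{introretract}
Suppose that all initial degenerations of $X$ are smooth and connected. Then $\trop \colon X^{\an} \to \Trop(X)$ is a homotopy equivalence, and the following are equivalent:
\begin{itemize}
\item condition \textup{(P)} holds;
\item the tropicalization is faithful;
\item $X^{\an}$ has a strong deformation retraction onto the image of a continuous section.
\end{itemize}
\end{introretract}

One might hope that this retraction can always be chosen to preserve $\trop$, as in Theorem \ref{thm:htv}. This is false, even when every stratum is linear (Proposition \ref{prop:counter}). It becomes true if certain maps between initial degenerations are smooth (Theorem \ref{thm:canonical}), and we check this condition for hypertoric varieties. We do not claim that this smoothness condition is necessary.

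The homotopy $H$ moves a point through the Gauss points of growing polydiscs. This idea goes back to Berkovich \cite{B90, B99}. It also underlies the inflation homotopy of \cite{HL16} and the formula for torus actions in \cite[Section 3]{DP16}. The work here lies in proving continuity from one orbit to another. Theorem \ref{thm:retract} also uses the retraction theorem of Hrushovski and Loeser, while Theorem \ref{thm:htv} does not.

Section \ref{sec:toric} collects background on initial degenerations, and Section \ref{sec:sections} proves the criterion for faithfulness. We construct $H$ in Section \ref{sec:homotopy}. Section \ref{sec:retract} contains Theorem \ref{thm:retract} and the counterexamples, and Section \ref{sec:htv} treats hypertoric varieties.

\medskip
\noindent\textbf{Notation.} The field $K$ is complete with respect to a non-Archimedean absolute value, possibly trivial. A \textbf{large} field is a complete, algebraically closed valued extension of $K$ with value group $\RR_{>0}$. Any two valued extensions of a complete extension of $K$ embed over it in a common large field. We fix a large field $F$, with valuation ring $F^{\circ}$ and residue field $k$, and we write $F'$ for a large field containing $F$.

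\section{Toric varieties and initial degenerations} \label{sec:toric}

Let $M$ and $N$ be dual lattices, $\Delta$ a fan in $N_{\RR}$, and $X$ a closed subscheme of the toric variety $Y_{\Delta}$ over $K$. A cone $\sigma \in \Delta$ gives a chart $Y_{\sigma} = \Spec K[\sigma^{\vee} \cap M]$ and an orbit $O(\sigma) = \Spec K[M(\sigma)]$, where $M(\sigma) = \sigma^{\perp} \cap M$ has dual $N(\sigma)$. The tropicalization map
\[ \trop \colon Y_{\sigma}^{\an} \to \Nbar^{\sigma} = \Hom(\sigma^{\vee} \cap M, \RR \cup \{\infty\}) = \bigsqcup_{\tau \preceq \sigma} N_{\RR}(\tau) \]
sends $x$ to $m \mapsto -\log|\chi^m(x)|$. These maps glue to a proper map on $Y_{\Delta}^{\an}$, and $\Trop(X)$ is the image of $X^{\an}$ \cite{P09}. The base change map $X_F^{\an} \to X^{\an}$ is proper and surjective, and it commutes with $\trop$. For $f = \sum c_m \chi^m$ and $w \in \Nbar^{\sigma}$, we set $|f|_w = \max_m |c_m| \exp(-\langle m, w \rangle)$.

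The inclusion $M(\sigma) \subseteq \sigma^{\vee} \cap M$ induces continuous projections
\[ p_{\sigma} \colon Y_{\sigma} \to O(\sigma) \quad \text{and} \quad \pi_{\sigma} \colon \Nbar^{\sigma} \to N_{\RR}(\sigma). \]
Each stratum of $\Trop(X)$ is the support of a finite polyhedral complex with rational slopes, which we fix. An irreducible component of $X \cap O(\sigma)$ of dimension $n$ has tropicalization of pure dimension $n$. By \cite[Lemma 3.9]{OR13}, if the closure of a polyhedron $P \subseteq N_{\RR}(\tau)$ meets $N_{\RR}(\sigma)$, then there is a vector $v$ in the recession cone of $P$ such that
\begin{equation} \label{eq:closure}
\overline{P} \cap N_{\RR}(\sigma) = \pi_{\sigma}(P), \qquad \lim_{\lambda \to \infty} (w + \lambda v) = \pi_{\sigma}(w) \quad (w \in P).
\end{equation}

Let $X_{\sigma}$ denote $(X \cap O(\sigma))_F$ with its reduced structure. For $w \in \Trop(X) \cap N_{\RR}(\sigma)$, let $\cX_w$ be the closure of $X_{\sigma}$ in $\Spec \{ f \in F[M(\sigma)] : |f|_w \leq 1 \}$. Its special fiber is the \textbf{initial degeneration} $\ini_w X$. A point $x$ lying over $w$ has a reduction $\tilde{x}$ in $\ini_w X$. We use the following standard facts; see \cite[Sections 4 and 5]{G13}, \cite[Sections 2 and 3]{GRW17}, and \cite[Proposition 2.4.4]{B90}.
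\begin{itemize}
\item[(I1)] The scheme $\cX_w$ is flat and finitely presented over $F^{\circ}$. Every $k$-point of $\ini_w X$ is the reduction of a point of $X(F)$ over $w$.
\item[(I2)] The dimension of $\ini_w X$ is $d(w)$.
\item[(I3)] If $\ini_w X$ is generically reduced, then each of its generic points is the reduction of exactly one point of $X_F^{\an}$.
\end{itemize}

We say that $X$ has \textbf{multiplicity one} if every $\ini_w X$ is irreducible and generically reduced. It is \textbf{orbitwise sch\"on} if every $\ini_w X$ is smooth and equidimensional.

\begin{ex} \label{ex:linear}
Call $X$ \textbf{orbitwise linear} if each $X_{\sigma}$ is the intersection of $O(\sigma)_F$ with an affine-linear subspace, in some choice of torus coordinates. To compute $\ini_w X$, rescale the coordinates so that $w = 0$. The integral points of the subspace then form a coset of a direct summand of $(F^{\circ})^n$. Hence $\ini_w X$ is the intersection of a torus with an affine-linear subspace over $k$, and so it is smooth and connected.
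\end{ex}

For $0 \leq t < 1$ and $x, y \in O(\sigma)(F')$, we write $x \sim_t y$ if
\[ |\chi^m(y)/\chi^m(x) - 1| \leq t \quad \text{for all $m \in M(\sigma)$.} \]
Since $\{c : |c-1| \leq t\}$ is a multiplicative group, this is an equivalence relation, and it may be checked on a basis of $M(\sigma)$. Equivalent points have the same tropicalization and the same reduction. The next lemma says that points of $X$ near a stratum are uniformly close to it.

\begin{lem} \label{lem:approx}
For $\sigma \in \Delta$ and $0 < \epsilon < 1$, there is an open neighborhood $W_{\sigma, \epsilon}$ of $N_{\RR}(\sigma)$ in $\Nbar^{\sigma}$ with the following property. For every $F'$ and every $y \in X(F')$ with $\trop(y) \in W_{\sigma, \epsilon}$, there exists $z \in X_{\sigma}(F')$ with $z \sim_{\epsilon} p_{\sigma}(y)$.
\end{lem}

\begin{proof}
We work over $F$. Let $\Omega \subseteq (O(\sigma) \times X_{\sigma})^{\an}$ be the open set defined by $|\chi^m(z)/\chi^m(y) - 1| < \epsilon$ for $m$ in a basis of $M(\sigma)$. The projection to $O(\sigma)^{\an}$ is flat and boundaryless, and such morphisms are open \cite[Theorem 9.2.3]{D18}. So the image $\Omega'$ of $\Omega$ is an open set containing $X_{\sigma}^{\an}$. By properness, the tropicalization of $(X \cap Y_{\sigma})^{\an} \setminus p_{\sigma}^{-1}(\Omega')$ is closed, and it is disjoint from $N_{\RR}(\sigma)$. Let $W_{\sigma, \epsilon}$ be its complement. If $\trop(y) \in W_{\sigma, \epsilon}$, then the fiber of $\Omega$ over $p_{\sigma}(y)$ is a nonempty open subset of $(X_{\sigma})_{F'}^{\an}$, so it contains an $F'$-point.
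\end{proof}

\section{Continuous sections} \label{sec:sections}

For $u = (u_1, \ldots, u_n) \in M(\sigma)^n$ and $a \in \ZZ^n$, write $a \cdot u = \sum a_i u_i$. We call $u$ \textbf{orthogonal} at $x \in Y_{\sigma}^{\an}$ if
\begin{equation} \label{eq:orth}
\Big| \sum_a c_a \chi^{a \cdot u}(x) \Big| = \max_a |c_a \chi^{a \cdot u}(x)|
\end{equation}
for all finite families of coefficients $c_a$ in the ground field. This is a closed condition on $x$, and it implies that the $\chi^{u_i}(x)$ are algebraically independent. Let $\Sk(X)$ be the set of $x \in X^{\an}$ at which some tuple of $d(\trop(x))$ characters of the orbit of $x$ is orthogonal.

Orthogonality says that $\chi^u$ sends $x$ to a Gauss point of $\GG_m^n$. Since a fiber product of analytic spaces surjects onto the fiber product of the underlying sets, $\Sk(X)$ is the image of $\Sk(X_F)$. Over $F$, orthogonality means that the $\chi^{u_i}(x)$, rescaled to have absolute value one, have algebraically independent residues over $k$. Thus $\Sk(X_F)$ consists of the points that reduce to the generic point of a top-dimensional component of an initial degeneration, and here $u$ may be taken from a fixed basis of $M(\sigma)$.

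By (I3), if $X$ has multiplicity one, then $\Sk(X)$ has exactly one point over each point of $\Trop(X)$. If $X$ is orbitwise sch\"on, then $\Sk(X)$ is the union of the Shilov boundaries of the fibers of $\trop$, which is the tropical skeleton of \cite{GRW17}.

The following argument is the one used for uniqueness in \cite[Section 10]{GRW16}.

\begin{lem} \label{lem:orth}
Let $s$ be a continuous section of $\trop$ over a polyhedron $P \subseteq N_{\RR}(\tau)$. If $u \in M(\tau)^n$ maps $P$ to a subset of $\RR^n$ with nonempty interior, then $u$ is orthogonal at every point of $s(P)$.
\end{lem}

\begin{proof}
The affine functions $\log|c_a| - \langle a \cdot u, w \rangle$, for $c_a \neq 0$, are pairwise distinct on $P$. They therefore take distinct values on a dense subset of $P$, where \eqref{eq:orth} holds at $s(w)$ by the ultrametric inequality. By continuity, it holds on all of $P$.
\end{proof}

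\begin{thm} \label{thm:criterion}
Let $X$ be any closed subscheme of a toric variety. If the tropicalization is faithful, then \textup{(P)} holds. Conversely, if \textup{(P)} holds and $X$ has multiplicity one, then there is a unique continuous section.
\end{thm}

\begin{proof}
Let $s$ be a continuous section, and let $P \subseteq N_{\RR}(\tau)$ be a facet of dimension $n$. Let $X'$ be the union of the reduced irreducible components of $X \cap O(\tau)$ of dimension at most $n$. No other component has a point over the relative interior of $P$, so $s(P) \subseteq (X')^{\an}$ by continuity. If a facet $Q$ meets $P$ at $w$, then Lemma \ref{lem:orth} gives $\dim Q$ algebraically independent functions at $s(w)$. Hence $\dim Q \leq n$. This proves (P) when $\sigma = \tau$, and shows that $d$ is locally constant on each stratum.

Now suppose that $\overline{P}$ meets another stratum $N_{\RR}(\sigma)$, and take $v$ as in \eqref{eq:closure}. The function $d$ has a constant value $n' \geq \dim \pi_{\sigma}(P)$ on $\pi_{\sigma}(P)$. Assume that $n' > \dim \pi_{\sigma}(P)$. Since finitely many facets of dimension $n'$ cover $\pi_{\sigma}(P)$, there is one, say $Q$, such that $P \cap \pi_{\sigma}^{-1}(Q)$ has nonempty interior in $P$. Choose $m \in M(\sigma)$ which is constant on $\pi_{\sigma}(P)$ but not on $Q$. Then $|\chi^m|$ has a constant value $r$ over $\overline{P}$. For $g \in K[z]$, let $\|g\|$ denote the Gauss norm of radius $r$.

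Choose $u \in M(\tau)^n$ giving affine coordinates on $P$. Since $\dim X' \leq n$, there is a relation
\begin{equation} \label{eq:relation}
\sum_{a \in A} g_a(\chi^m) \chi^{a \cdot u} = 0 \quad \text{on $X'$,}
\end{equation}
where $A$ is finite and nonempty and each $g_a \in K[z]$ is nonzero. The affine functions $\psi_a(w) = \log\|g_a\| - \langle a \cdot u, w \rangle$ are pairwise distinct on $P$, so we may choose $w \in P \cap \pi_{\sigma}^{-1}(Q)$ at which their values are distinct. They are then distinct affine functions on the ray $w + \RR_{\geq 0} v$. Hence there are $b \in A$ and $0 < \theta < 1$ such that
\[ \psi_a(w + \lambda v) \leq \psi_b(w + \lambda v) + \log \theta \quad \text{for all $a \neq b$ and all large $\lambda$.} \]
By \eqref{eq:relation}, we have $|g_b(\chi^m)| \leq \theta \|g_b\|$ at $s(w + \lambda v)$ for all large $\lambda$. The same inequality holds at the limit $s(\pi_{\sigma}(w))$. But Lemma \ref{lem:orth}, applied to $Q$ and $m$, gives $|g_b(\chi^m)| = \|g_b\|$ at this point. This contradiction proves (P).

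For the converse, we follow the strategy of \cite{GRW16, GRW17} and show that $\Sk(X_F)$ is closed. Let $P \subseteq N_{\RR}(\tau)$ be a facet, and put $\Sk_P = \Sk(X_F) \cap \trop^{-1}(P)$. By (P), we have $d = \dim P$ on $P$. Thus $\Sk_P$ is a finite union of closed subsets of $\trop^{-1}(P)$, one for each choice of $\dim P$ elements from a basis of $M(\tau)$. The map $\Sk_P \to P$ is then a proper bijection, and its inverse is continuous.

Let $x$ lie in the closure of $\Sk_P$, with $\omega = \trop(x) \in N_{\RR}(\sigma)$. By (P), some $u \in M(\sigma)^{d(\omega)}$ gives affine coordinates on $\pi_{\sigma}(P)$. By Lemma \ref{lem:orth}, $u$ is orthogonal on $\Sk_P$, and hence at $x$. So $x \in \Sk(X_F)$.

It follows that $\Sk(X_F) \to \Trop(X)$ is a proper bijection, hence a homeomorphism. Composing its inverse with $X_F^{\an} \to X^{\an}$ gives a continuous section. By Lemma \ref{lem:orth}, every continuous section takes values in $\Sk(X)$, which proves uniqueness.
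\end{proof}

\section{The canonical homotopy} \label{sec:homotopy}

In this section, $X$ is orbitwise sch\"on. By (I1) and (I2), $\cX_w$ is smooth of relative dimension $d(w)$ along its special fiber. In particular, each $X_{\sigma}$ is smooth, of dimension $d(w)$ at the points over $w$.

Let $x \in X_{\sigma}(F')$, $w = \trop(x)$, and $n = d(w)$. For $0 \leq t < 1$ and a regular function $f$ on $X_{\sigma}$, define
\[ B(x,t) = \{ y \in X_{\sigma}(F') : y \sim_t x \}, \qquad \|f\|_{x,t} = \sup_{y \in B(x,t)} |f(y)|, \]
and put $\|f\|_{x,1} = \sup_{t<1} \|f\|_{x,t}$.

Call $u \in M(\sigma)^n$ \textbf{adapted} at $x$ if the forms $\dlog \chi^{u_i}$ are a basis of the cotangent space of $\ini_w X$ at $\tilde{x}$. Any basis of $M(\sigma)$ contains an adapted tuple. For adapted $u$, the functions $\zeta_i = \chi^{u_i}/\chi^{u_i}(x) - 1$ define a map from $\cX_w \otimes F'^{\circ}$ to $\AA^n$ which is \'etale at $\tilde{x}$. By Hensel's lemma, $\zeta$ identifies the set of points with reduction $\tilde{x}$ with the open unit polydisc in $(F')^n$. On this set, every regular function on $\cX_w \otimes F'^{\circ}$ is given by its Taylor series, which lies in $F'^{\circ}[[\zeta]]$. Applying this to the functions $\chi^m/\chi^m(x)$, we see that points $y, y'$ with reduction $\tilde{x}$ satisfy
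\begin{equation} \label{eq:isometry}
y \sim_t y' \quad \text{if and only if} \quad \max_i |\zeta_i(y) - \zeta_i(y')| \leq t.
\end{equation}
Thus $\zeta$ identifies $B(x,t)$ with the closed polydisc of radius $t$.

Write the Taylor series of $f \in F[M(\sigma)]$ as $\sum_{\alpha} D^{\alpha}f(x) \zeta^{\alpha}$. Here $D^{\alpha}f$ is $\chi^{\alpha \cdot u}$ times a Hasse derivative with respect to the $\chi^{u_i}$, so it is a regular function on the open subset of $X_{\sigma}$ where $\chi^u$ is \'etale. We obtain
\begin{equation} \label{eq:taylor}
\|f\|_{x,t} = \sup_{\alpha} |D^{\alpha}f(x)| \, t^{|\alpha|}, \qquad |D^{\alpha}f(x)| \leq |f|_w.
\end{equation}

For $t < 1$ this is a Gauss seminorm, so it is multiplicative. The same holds for $t = 1$ by passing to the limit. Restricting to $K[M(\sigma)]$, we obtain a point
\[ H(x,t) \in X^{\an}. \]
By \eqref{eq:taylor}, this point does not change when $F'$ is enlarged. The set $B(x,t)$ does not depend on how $F$ is embedded in $F'$, and any two representatives of a point of $X^{\an}$ become equal over a common large field. Hence $H$ is a well-defined map $X^{\an} \times [0,1] \to X^{\an}$. By construction, it commutes with extension of $K$ and with the torus translations that preserve $X$.

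\begin{lem} \label{lem:formal}
We have $H(x,0) = x$, $\trop(H(x,t)) = \trop(x)$, and $H(x,1) \in \Sk(X)$. If $x \in \Sk(X)$, then $H(x,t) = x$ for all $t$.
\end{lem}

\begin{proof}
We may assume that $K = F$. The first two statements follow from the definition. The Gauss norm of radius one on $F'[\zeta]$ is invariant under $\zeta_i \mapsto \zeta_i - 1$. Since $\chi^{u_i} = \chi^{u_i}(x)(1 + \zeta_i)$, a tuple adapted at $x$ is therefore orthogonal at $H(x,1)$. Finally, suppose that $x \in \Sk(X)$. Every point of $B(x,t)$ has the same generic reduction as $x$, so by (I3) it defines the same point of $X^{\an}$.
\end{proof}

\begin{prop} \label{prop:stratum}
The map $H$ is continuous on $(X \cap O(\sigma))^{\an} \times [0,1]$ for each $\sigma$.
\end{prop}

\begin{proof}
Base change is a proper surjection, and hence a quotient map, also after taking the product with $[0,1]$. So we may assume that $K = F$. Let $Z$ be a connected component of $X_{\sigma}$, of dimension $n$.

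Let $u$ range over the $n$-tuples from a fixed basis of $M(\sigma)$, and put $\vartheta_u = \bigwedge_i \dlog \chi^{u_i}$. For $w \in \Trop(Z)$, these forms generate the line bundle of relative $n$-forms along the special fiber of $\cX_w$. Thus $u$ is adapted at $x \in Z^{\an}$ if and only if $|\vartheta_u(x)| \geq |\vartheta_{u'}(x)|$ for all $u'$, in any local trivialization of the canonical bundle of $Z$. The sets $C_u$ on which $u$ is adapted therefore form a finite closed cover of $Z^{\an}$. It suffices to show that $\|f\|_{x,t}$ is continuous on $C_u \times [0,1]$ for every nonzero $f \in F[Z]$.

By \eqref{eq:taylor}, this function is a supremum of continuous functions, so it is lower semicontinuous. It is continuous where $t < 1$, because there the terms tend to zero locally uniformly.

It remains to prove upper semicontinuity at $t = 1$. If $C_u$ is nonempty, then $f$ is algebraic over $F(\chi^{u_1}, \ldots, \chi^{u_n})$. Hence $fg = h$ for some $g \in F[Z]$ and some nonzero polynomial $h$ in the $\chi^{u_i}$. The Taylor series of $h$ is finite, so $\|h\|_{x,t}$ is continuous, and it is positive for $t > 0$. Since $\|g\|_{x,t}$ is lower semicontinuous, the quotient $\|f\|_{x,t} = \|h\|_{x,t}/\|g\|_{x,t}$ is upper semicontinuous for $t > 0$.
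\end{proof}

We now pass between strata. Let $w \in \Trop(X) \cap W_{\sigma, \epsilon}$. By (I1) and Lemma \ref{lem:approx}, the reduction of $p_{\sigma}$ sends the $k$-points of $\ini_w X$ into $\ini_{\pi_{\sigma}(w)} X$. As $\ini_w X$ is reduced, we obtain a morphism
\[ b_{w, \sigma} \colon \ini_w X \to \ini_{\pi_{\sigma}(w)} X. \]
We say that $X$ has \textbf{smooth boundary maps} if, for each $\sigma$, the morphism $b_{w, \sigma}$ is smooth for all $w \in \Trop(X)$ in some neighborhood of $N_{\RR}(\sigma)$.

\begin{lem} \label{lem:balls}
Let $x \in X(F')$ lie over $w \in W_{\sigma, \epsilon}$, and suppose that $b_{w, \sigma}$ is smooth. Let $z \in X_{\sigma}(F')$ satisfy $z \sim_{\epsilon} p_{\sigma}(x)$, and let $t < 1$. Then for every $y \in B(x,t)$ there exists $z' \in B(z,t)$ with $z' \sim_{\epsilon} p_{\sigma}(y)$, and for every $z' \in B(z,t)$ there exists such a $y \in B(x,t)$.
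\end{lem}

\begin{proof}
If $t \leq \epsilon$, then every pair $y, z'$ works, so assume that $t > \epsilon$. Given $y$, take $z'$ from Lemma \ref{lem:approx}. Then
\[ z' \sim_{\epsilon} p_{\sigma}(y) \sim_t p_{\sigma}(x) \sim_{\epsilon} z, \]
so $z' \in B(z,t)$.

Conversely, let $z' \in B(z,t)$, and choose $u$ adapted at $z$. Since $b_{w, \sigma}$ is smooth and sends $\tilde{x}$ to $\tilde{z}$, the forms $\dlog \chi^{u_i}$ are independent at $\tilde{x}$. Hence $u$ extends to a tuple adapted at $x$, which identifies $B(x,t)$ with a polydisc of radius $t$. As $z' \sim_t p_{\sigma}(x)$, there is $y \in B(x,t)$ with $\chi^{u_i}(y) = \chi^{u_i}(z')$ for all $i$. By the first part, there is $z'' \in B(z,t)$ with $z'' \sim_{\epsilon} p_{\sigma}(y)$. Then $|\chi^{u_i}(z'')/\chi^{u_i}(z') - 1| \leq \epsilon$ for all $i$, and so $z' \sim_{\epsilon} z''$ by \eqref{eq:isometry}. Therefore $z' \sim_{\epsilon} p_{\sigma}(y)$.
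\end{proof}

\begin{thm} \label{thm:canonical}
If $X$ is orbitwise sch\"on and has smooth boundary maps, then $H$ is a strong deformation retraction of $X^{\an}$ onto $\Sk(X)$ which preserves $\trop$. If $X$ also has multiplicity one, then $\Sk(X)$ is the image of the unique continuous section.
\end{thm}

\begin{proof}
By Lemma \ref{lem:formal}, the first statement amounts to the continuity of $H$, for which we may again assume that $K = F$. Fix $(x_0, t_0)$ with $x_0 \in X_{\sigma}^{\an}$, and let $\omega = \trop(x_0)$. Shrink the sets $W_{\sigma, \epsilon}$ so that the boundary maps are smooth on them.

Write $f \in F[\sigma^{\vee} \cap M]$ as $f_0 + f_1$, where $f_0$ collects the terms with exponent in $M(\sigma)$. The function
\[ \gamma_f(\epsilon, w) = \max(\epsilon |f_0|_w, |f_1|_w) \]
is continuous and vanishes at $(0, \omega)$. If $y$ lies over $w$ and $z' \sim_{\epsilon} p_{\sigma}(y)$, then $|f(y) - f(z')| \leq \gamma_f(\epsilon, w)$. Let $x$ lie over $w \in W_{\sigma, \epsilon}$, and choose $z$ by Lemma \ref{lem:approx}. Using Lemma \ref{lem:balls}, we find
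\begin{equation} \label{eq:estimate}
|f(x) - f(z)| \leq \gamma_f(\epsilon, w), \qquad \big| \|f\|_{x,t} - \|f\|_{z,t} \big| \leq \gamma_f(\epsilon, w)
\end{equation}
for all $t < 1$, and hence also for $t = 1$.

Now fix $f$ and $\delta > 0$. By Proposition \ref{prop:stratum}, there is a neighborhood $A \times J$ of $(x_0, t_0)$ in $X_{\sigma}^{\an} \times [0,1]$ on which $\|f\|_{z,t}$ is within $\delta$ of $\|f\|_{x_0, t_0}$. We may assume that $A$ is defined by open conditions on the absolute values of finitely many functions, and we apply the first inequality of \eqref{eq:estimate} to these. Choose first $\epsilon$, and then a neighborhood of $x_0$ in $X^{\an}$ lying over $W_{\sigma, \epsilon}$, so small that $z \in A$ and $\gamma_f(\epsilon, w) < \delta$ for every $x$ in this neighborhood. For such $x$ and for $t \in J$, the second inequality shows that $\|f\|_{x,t}$ is within $2\delta$ of $\|f\|_{x_0, t_0}$. Thus $H$ is continuous.

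Being a retract of a Hausdorff space, $\Sk(X)$ is closed. In multiplicity one, $\Sk(X) \to \Trop(X)$ is therefore a proper bijection, and its inverse is a continuous section. Uniqueness follows from Theorem \ref{thm:criterion}.
\end{proof}

\section{Deformation retractions} \label{sec:retract}

We now drop the hypothesis on boundary maps. We use the following results, in which ENR stands for Euclidean neighborhood retract.
\begin{itemize}
\item Let $f_1, \ldots, f_r$ be regular functions on an affine $K$-scheme $V$ of finite type. There is a strong deformation retraction of $V^{\an}$, preserving each $|f_i|$, onto a closed subset homeomorphic to a union of open simplices of a finite simplicial complex \cite[Theorems 11.1.1 and 14.2.1]{HL16}. This subset is locally compact and locally contractible, so it is an ENR.
\item A proper surjection of ENRs with contractible fibers is a homotopy equivalence \cite[Theorems 1.1 and 1.2]{L69}.
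\item Given a numerable open cover of the target, a map is a homotopy equivalence if it is one over every finite intersection of members of the cover \cite[Theorem 1]{tD71}.
\end{itemize}

\begin{thm} \label{thm:retract}
Suppose that all initial degenerations of $X$ are smooth and connected. Then $\trop \colon X^{\an} \to \Trop(X)$ is a homotopy equivalence, and the following are equivalent:
\begin{itemize}
\item condition \textup{(P)} holds;
\item the tropicalization is faithful;
\item $X^{\an}$ has a strong deformation retraction onto the image of a continuous section.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:formal} and Proposition \ref{prop:stratum}, $H$ contracts each fiber of $\trop$ to its unique point in $\Sk(X)$.

Let $V_{\sigma} = \Trop(X) \cap \Nbar^{\sigma}$, and let $f_1, \ldots, f_r$ be characters generating $\sigma^{\vee} \cap M$. The functions $|f_i|$ identify $V_{\sigma}$ with a closed semialgebraic subset of $\RR^r$, so $V_{\sigma}$ is an ENR. By \cite{HL16}, $\trop^{-1}(V_{\sigma})$ has a strong deformation retraction, preserving $\trop$, onto a closed ENR $\Upsilon$. The fibers of the proper surjection $\Upsilon \to V_{\sigma}$ are retracts of fibers of $\trop$, so they are contractible. Hence $\trop$ is a homotopy equivalence over $V_{\sigma}$. The sets $V_{\sigma}$ form a finite open cover of the metrizable space $\Trop(X)$, closed under intersection. Therefore $\trop$ is a homotopy equivalence.

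By Theorem \ref{thm:criterion}, it remains to construct a retraction from a continuous section $s$. Put $\varrho = s \circ \trop$. Call an open set $V \subseteq \Trop(X)$ \emph{good} if the identity of $\trop^{-1}(V)$ is homotopic to $\varrho$ relative to $s(V)$.

We first show that $V_{\sigma}$ is good. Composing $s$ with the retraction onto $\Upsilon$ gives a continuous section for $X \cap Y_{\sigma}$, which equals $s$ by uniqueness. Thus $s(V_{\sigma})$ is a closed ENR in $\Upsilon$, and its inclusion is a cofibration and a homotopy equivalence. It is therefore a strong deformation retract of $\Upsilon$, and hence of $\trop^{-1}(V_{\sigma})$. Following the resulting homotopy $G_t$ by $\varrho \circ G_{1-t}$ makes it end at $\varrho$.

Next, suppose that $V_1$, $V_2$, and $V_1 \cap V_2$ are good, with homotopies $G^1$, $G^2$, and $G^{12}$. For $x$ over $V_1 \cap V_2$, consider the two squares
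\[ (a,b) \mapsto G^i_a(G^{12}_b(x)), \qquad i = 1, 2. \]
They agree on the sides $a = 0$, $a = 1$, and $b = 1$, and their remaining sides are $G^1$ and $G^2$. Gluing them gives a continuous family $(\Gamma^c)_{c \in [0,1]}$ of homotopies from the identity to $\varrho$, defined over $V_1 \cap V_2$ and stationary on the section, with $\Gamma^0 = G^1$ and $\Gamma^1 = G^2$. Choose a continuous function $c \colon V_1 \cup V_2 \to [0,1]$ equal to $0$ near $V_1 \setminus V_2$ and to $1$ near $V_2 \setminus V_1$. Then $\Gamma^{c(\trop(x))}_t(x)$, extended by $G^1$ and $G^2$, shows that $V_1 \cup V_2$ is good. By induction on the number of charts, every union of sets $V_{\sigma}$ is good.
\end{proof}

\begin{ex} \label{ex:two}
Let $K = \CC$ with the trivial absolute value. The curve $x + y + (xy)^{-1} = 3$ in $\GG_m^2$ has multiplicity one, and its tropicalization is a faithful union of three rays. But the node at $(1,1)$ gives a loop in the analytification. So smoothness cannot be omitted from Theorem \ref{thm:retract}.

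The surface $(x_1 - 1)x_2 + x_3 = 0$ in $\AA^3$ is orbitwise linear (compare \cite[Example 8.11]{GRW17}). The closure of the facet $\{w_1 = 0,\ w_3 \geq w_2\}$ meets the one-dimensional stratum $\{w_2 = w_3 = \infty\}$ in a point, so (P) fails. Here $\trop$ is a homotopy equivalence with no continuous section.
\end{ex}

\begin{prop} \label{prop:counter}
Over $\CC$ with the trivial absolute value, there is an orbitwise linear $X$ with a continuous section $s$, such that no homotopy from the identity of $X^{\an}$ to $s \circ \trop$ preserves $\trop$.
\end{prop}

\begin{proof}
Put
\[ g = (1-x^2)(1+y^2)^3(1-y^2)^2, \qquad h = (1-x^3)(1-y^4). \]
The set $U = \{gh \neq 0\} \subseteq \AA^2$ is the complement of eight lines $\ell_j = 0$, and we embed it in $\GG_m^8$ by $\ell = (\ell_1, \ldots, \ell_8)$. It is a product of two punctured lines. The orders of $(g,h)$ at the punctures of the two factors are
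\[ (1,1),\ (1,0),\ (0,1),\ (-2,-3) \quad \text{and} \quad (3,1),\ (2,1),\ (-10,-4). \]
No vector in the first list is parallel to one in the second. Hence the maps $f_1 = (g,h)$ and $f_2 = (h,g)$ from $U$ to $\GG_m^2$ tropicalize to maps which are injective on each cone of $\Trop(U)$. By the valuative criterion, $f_1$ and $f_2$ are proper, and so finite.

Define finite maps $j_1, j_2 \colon U \times \AA^1 \to \GG_m^2 \times \AA^9 \times \AA^9$ by
\[ j_1(u,z) = (f_1(u);\, z, z\ell(u);\, 0), \qquad j_2(u,z) = (f_2(u);\, 0;\, z, z\ell(u)), \]
and let $X$ be the union of their images. Its strata are $\GG_m^2 \times 0 \times 0$ and two copies of $U \times \GG_m$. Since $g$ and $h$ are scalar multiples of monomials in the $\ell_j$, the scheme $X$ is orbitwise linear. Every facet of $\Trop(U) \times \RR$ has two-dimensional image in $\RR^2$, so (P) holds and $s$ exists.

Let $U_0 \subseteq U^{\an}$ be the compact fiber over $0 \in \Trop(U)$, and form the topological fiber product
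\[ R = \{ (u,u') \in U_0 \times U_0 : f_1(u) = f_2(u') \}. \]
Write $x = \xi - \eta$ and $y = \xi + \eta$, and use primes for the coordinates on the second factor. Up to terms of degree at least four,
\begin{equation} \label{eq:jets}
g - 1 \equiv 4\xi\eta, \qquad h - 1 \equiv -(\xi - \eta)^3.
\end{equation}
On $U_0 \times U_0$, put $\mu = \max(|\xi|, |\eta|, |\xi'|, |\eta'|) \leq 1$ and
\[ \Psi = \big( |\xi| - |\eta|,\ |\xi'| - |\eta'|,\ \mu - \tfrac{1}{2} \big) \in \RR^3. \]
By \eqref{eq:jets}, we have $|\xi\eta| \leq \mu^3$ and $|\xi'\eta'| \leq \mu^3$ on $R$. At a zero of $\Psi$ this would give $\frac{1}{4} \leq \frac{1}{8}$. So $\Psi$ maps $R$ to $\RR^3 \setminus \{0\}$, and we claim that this map is not null-homotopic.

Blow up the origin in the surface $\{f_1(u) = f_2(u')\} \subseteq U \times U$. The exceptional fiber is the cycle of four lines $\xi\eta = \xi'\eta' = 0$ in $\PP^3$. In the chart $(\xi, \eta, \xi', \eta') = \xi \cdot (1, \alpha, \beta, \gamma)$, the equations are
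\[ 4\alpha = -\xi(\beta - \gamma)^3 + O(\xi^2), \qquad 4\beta\gamma = -\xi(1 - \alpha)^3 + O(\xi^2). \]
At the origin of the chart, the blowup is therefore smooth with local coordinates $\beta, \gamma$, and $\xi$ is a unit times $\beta\gamma$. The monomial norms with $|\beta|, |\gamma| \leq 1$ and $|\beta\gamma| = \frac{1}{2}$ form a segment joining the divisorial norms of two of the lines. On this segment, $\mu = |\xi| = \frac{1}{2} > |\eta|$.

The other three vertices of the cycle are treated in the same way, and the four segments give a loop in $R$. The first two coordinates of $\Psi$ send these segments to the right, upper, left, and lower open half-planes in turn, so they wind once around the origin. Now raise the norms in the loop to a power $\lambda \in (0, \infty)$. They are norms on each factor $U$, because the $f_i$ are finite. So the loop shrinks to the pair of trivial norms as $\lambda \to 0$, and to the pair of origins as $\lambda \to \infty$. We obtain a map $S^2 \to R$ on which the last coordinate of $\Psi$ is $2^{-\lambda} - \frac{1}{2}$. Its composite with $\Psi$ has degree $\pm 1$, which proves the claim.

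Finally, suppose that $G_t$ is a homotopy from the identity to $s \circ \trop$ which preserves $\trop$. For $r \geq 0$, let $\iota_r \colon U_0 \to (U \times \AA^1)^{\an}$ send $u$ to the seminorm $\sum c_n z^n \mapsto \max |c_n(u)| r^n$. For $r > 0$, the set $j_i \iota_r(U_0)$ lies in a single fiber of $\trop$, so
\[ G^{i,r}_t = \pr_U \circ j_i^{-1} \circ G_t \circ j_i \circ \iota_r \]
contracts $U_0$ to a point. The map $f_i \circ G^{i,r}_t = \pr_{\GG_m^2} \circ G_t \circ j_i \circ \iota_r$ extends continuously to $r = 0$, where it equals $G_t \circ f_i$. Thus the pair $(f_1 G^{1,r}_t(u), f_2 G^{2,r}_t(u'))$ lies on the diagonal when $r = 0$ and $(u,u') \in R$.

The compact set $(f_1 \times f_2)(\Psi^{-1}(0))$ is disjoint from the diagonal. By compactness of $R \times [0,1]$, all of these pairs avoid it for small $r > 0$. Then $\Psi \circ (G^{1,r}_t \times G^{2,r}_t)$ is a null-homotopy of $\Psi|_R$ in $\RR^3 \setminus \{0\}$, contradicting the claim.
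\end{proof}

\section{The skeleton of the hypertoric variety} \label{sec:htv}

We index the orbits of $\AA^E$ by the sets $S \subseteq E$ of vanishing coordinates, and we write $\delta_e$ for the standard basis vectors of $\ZZ^E$. We check the hypotheses of Theorem \ref{thm:canonical} first for linear spaces, and then for their preimages.

\begin{lem} \label{lem:linear}
Every affine-linear subspace $L \subseteq \AA^E$ has smooth boundary maps.
\end{lem}

\begin{proof}
Let $w \in \Trop(L) \cap W_{S, 1/2}$. Choose $y \in L(F)$ over $w$, and $z_0 \in L_S(F)$ with $z_0 \sim_{1/2} p_S(y)$. For any $z \in L_S(F)$ over $\pi_S(w)$, the point $y' = y - z_0 + z$ lies in $L(F)$. It satisfies $y'_e = y_e$ for $e \in S$, and $|y'_e - z_e| \leq \frac{1}{2}|z_e|$ for $e \notin S$. Thus $y'$ lies over $w$, and $b_{w,S}$ sends its reduction to $\tilde{z}$. By (I1), $b_{w,S}$ is surjective. By Example \ref{ex:linear}, it is the restriction to dense open subsets of an affine-linear map between affine spaces. That map is then surjective, and hence smooth.
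\end{proof}

\begin{prop} \label{prop:pullback}
Let $\phi \colon N \to \ZZ^E$ be a surjection which sends the primitive generator of each ray of $\Delta$ to some $\delta_e$, and let $\Phi \colon Y_{\Delta} \to \AA^E$ be the induced morphism. If $Z \subseteq \AA^E$ is orbitwise sch\"on with smooth boundary maps, then so is $X = \Phi^{-1}(Z)$. If $Z$ has multiplicity one, then so does $X$.
\end{prop}

\begin{proof}
For $\sigma \in \Delta$, let $S(\sigma)$ be the set of $e$ such that a ray generator of $\sigma$ maps to $\delta_e$. The map $O(\sigma) \to \GG_m^{E \setminus S(\sigma)}$ is induced by the surjection $N(\sigma) \to \ZZ^{E \setminus S(\sigma)}$, so it is a split surjection of tori. Hence $\ini_w X$ is the preimage of $\ini_{\phi(w)} Z$, and it is the product of the latter with a torus. It only remains to consider the boundary maps.

Let $\tau \preceq \sigma$ and $w \in \Trop(X) \cap N_{\RR}(\tau)$. If $w$ lies in a small enough neighborhood of $N_{\RR}(\sigma)$, then $b_{w, \sigma}$ lies over the smooth map $b_{\phi(w), S(\sigma)}$. We show that $b_{w, \sigma}$ is surjective on tangent spaces at each $k$-point. Identify the tangent spaces of a torus with its Lie algebra. The tangent map is then the projection
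\[ N(\tau) \otimes k \supseteq \phi^{-1}(A) \longrightarrow \phi^{-1}(A') \subseteq N(\sigma) \otimes k, \]
where $A \subseteq k^{E \setminus S(\tau)}$ and $A' \subseteq k^{E \setminus S(\sigma)}$ are the corresponding tangent spaces for $Z$, and $A \to A'$ is surjective.

Given $v' \in \phi^{-1}(A')$, lift $v'$ to $v \in N(\tau) \otimes k$, and lift $\phi(v')$ to $a \in A$. The difference $a - \phi(v)$ is supported on $S(\sigma) \setminus S(\tau)$. It therefore equals $\phi(v'')$ for some $k$-linear combination $v''$ of the ray generators of $\sigma$. Then $v + v''$ lies in $\phi^{-1}(A)$ and maps to $v'$.
\end{proof}

We recall the construction of $\fM_{\cA}$ from \cite{HS02} and \cite[Sections 4 and 5]{K16}. Let $\Lambda \subseteq \ZZ^E$ be the lattice of relations among the integral normal vectors of $\cA$. Put
\[ \widetilde{N} = (\ZZ^E \oplus \ZZ^E)/\{(\lambda, -\lambda) : \lambda \in \Lambda\}, \]
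and let $\rho_e^+, \rho_e^- \in \widetilde{N}$ be the images of the basis vectors. The Lawrence toric variety $\fB_{\cA}$ is defined by a fan in $\widetilde{N}_{\RR}$ whose cones are generated by subsets of the $\rho_e^{\pm}$. The surjection $\rho_e^{\pm} \mapsto \delta_e$ induces $\Phi \colon \fB_{\cA} \to \AA^E$. The \textbf{hypertoric variety} $\fM_{\cA}$ is the preimage of the subspace on which $\sum \lambda_e x_e = 0$ for all $\lambda \in \Lambda$.

\begin{thm} \label{thm:htv}
Let $X = \fM_{\cA}$, or more generally let $X = \Phi^{-1}(L)$ for any affine-linear subspace $L \subseteq \AA^E$ over $K$. The tropicalization map has a unique continuous section $s$, and there is a strong deformation retraction $H \colon X^{\an} \times [0,1] \to X^{\an}$ onto $s(\Trop(X))$ such that
\[ \trop(H(x,t)) = \trop(x) \quad \text{for all $x$ and $t$.} \]
It commutes with extension of $K$ and with the torus translations that preserve $X$.
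\end{thm}

\begin{proof}
By Example \ref{ex:linear} and Lemma \ref{lem:linear}, $L$ is orbitwise sch\"on, with multiplicity one and smooth boundary maps. By Proposition \ref{prop:pullback}, the same is true of $X$. The result follows from Theorem \ref{thm:canonical} and the construction of $H$.
\end{proof}

In particular, $\trop^{-1}(V)$ strongly deformation retracts onto a copy of $V$ for every subset $V \subseteq \Trop(\fM_{\cA})$.

The proof used only the rays of the Lawrence fan. Arbo and Proudfoot \cite{AP16} attach a hypertoric variety $\fM_{\cT}$ to any zonotopal tiling $\cT$, by the same construction with a more general fan on the vectors $\rho_e^{\pm}$. The proof therefore applies without change, and strengthens \cite[Corollary 6.4]{K16} as well.

\begin{cor}
For every zonotopal tiling $\cT$, the conclusions of Theorem \ref{thm:htv} hold for $\fM_{\cT}$ in its Lawrence embedding.
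\end{cor}

\begin{thebibliography}{GRW17}

\bibitem[AP16]{AP16}
M.~Arbo and N.~Proudfoot, \emph{Hypertoric varieties and zonotopal tilings}, Int. Math. Res. Not. (2016), arXiv:1511.09138.

\bibitem[B90]{B90}
V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr., vol. 33, Amer. Math. Soc., 1990.

\bibitem[B99]{B99}
V.~G.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.

\bibitem[BD00]{BD00}
R.~Bielawski and A.~S.~Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000), 727--760.

\bibitem[CHW14]{CHW14}
M.~A.~Cueto, M.~H\"abich, and A.~Werner, \emph{Faithful tropicalization of the Grassmannian of planes}, Math. Ann. \textbf{360} (2014), 391--437.

\bibitem[CM20]{CM20}
J.~Cummings and C.~Manon, \emph{The well-poised property and torus quotients}, 2020, arXiv:2009.09105.

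\bibitem[tD71]{tD71}
T.~tom Dieck, \emph{Partitions of unity in homotopy theory}, Compositio Math. \textbf{23} (1971), 159--167.

\bibitem[DP16]{DP16}
J.~Draisma and E.~Postinghel, \emph{Faithful tropicalisation and torus actions}, Manuscripta Math. \textbf{149} (2016), 315--338.

\bibitem[D18]{D18}
A.~Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque \textbf{400} (2018).

\bibitem[G13]{G13}
W.~Gubler, \emph{A guide to tropicalizations}, Contemp. Math. \textbf{589}, Amer. Math. Soc. (2013), 125--189.

\bibitem[GRW16]{GRW16}
W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Skeletons and tropicalizations}, Adv. Math. \textbf{294} (2016), 150--215.

\bibitem[GRW17]{GRW17}
W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Tropical skeletons}, Ann. Inst. Fourier \textbf{67} (2017), 1905--1961, arXiv:1508.01179. Results are numbered as they are cited in \cite{K16}.

\bibitem[HS02]{HS02}
T.~Hausel and B.~Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. \textbf{7} (2002), 495--534.

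\bibitem[HL16]{HL16}
E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud., vol. 192, Princeton Univ. Press, 2016.

\bibitem[K16]{K16}
M.~B.~Kutler, \emph{Faithful tropicalization of hypertoric varieties}, 2016, arXiv:1604.08271.

\bibitem[L69]{L69}
R.~C.~Lacher, \emph{Cell-like mappings. I}, Pacific J. Math. \textbf{30} (1969), 717--731.

\bibitem[OR13]{OR13}
B.~Osserman and J.~Rabinoff, \emph{Lifting non-proper tropical intersections}, Contemp. Math. \textbf{605}, Amer. Math. Soc. (2013), 15--44.

\bibitem[P09]{P09}
S.~Payne, \emph{Analytification is the limit of all tropicalizations}, Math. Res. Lett. \textbf{16} (2009), 543--556.

\bibitem[T07]{T07}
A.~Thuillier, \emph{G\'eom\'etrie toro\"idale et g\'eom\'etrie analytique non archim\'edienne}, Manuscripta Math. \textbf{123} (2007), 381--451.

\end{thebibliography}
\end{document}
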